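# Algebraic depletion of one-dimensional fermions with two-body losses: rigorous bounds at every interaction strength and loss rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an unpolarised spin-1/2 Hubbard chain with on-site two-body losses empties algebraically in time. Starting from the Néel state or from the infinite-temperature spin state, the density in the thermodynamic limit obeys $c\tau^{-1/2}\le n(\tau)\le C\tau^{-b}$, where $b>0$ depends only on the ratio of the interaction to the loss rate. The result holds for the full Lindblad equation at all finite couplings. It therefore covers the quantum Zeno regime, the weakly dissipative regime and the crossover between them, with no factorisation or generalised-Gibbs assumption. The proof represents the spins as a space curve and shows that straightening this curve requires the loss of particles. The exact exponent is not determined.

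## I. Introduction

When two fermions with spin 1/2 collide inelastically on a lattice site, a singlet leaves the gas and the total spin is unchanged. A finite sample is thereby driven towards Dicke states [1], a mechanism explored with polar molecules [2] and ytterbium atoms [3]. How an extended gas loses its particles is harder to establish, because neither the charge nor the spin degrees of freedom are in equilibrium.

The closest earlier work is that of Rosso, Biella, De Nardis and Mazza [4], who treated the Zeno regime with a spin-charge product ansatz and phenomenological rate equations. They predicted an algebraic decay to zero density, and fitted $\tau^{-1/3}$ (Néel state) and $\tau^{-1/4}$ (incoherent spins) at intermediate times. They left open the behaviour at asymptotically long times, as well as the crossover to weak dissipation. For weak losses, a generalised-Gibbs treatment gives $\tau^{-1}$ instead [5].

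Exact results concern the Liouvillian spectrum [6], a single flipped spin [7], the no-jump propagator [8] and two particles [9]; Ref. [9] lists the density exponent at generic couplings as an open problem. A recent kinetic theory deals with bosons and spinless fermions [10]. We know of no earlier proof that the density of the infinite spinful chain even tends to zero. Spin conservation does not imply it, since ferromagnetic domains could in principle grow at finite density.

In this work we prove two-sided algebraic bounds for the microscopic master equation. The lower bound adapts the fluctuation argument known from classical two-species annihilation [11]. The upper bound is the main result. It borrows four ideas: the squeezed spin chain [12], the correspondence between ferromagnets and moving curves [13], unbiased single-spin measurement estimators [14], and virial identities of interaction-Morawetz type [15]. The new ingredients are a functional that decreases under pair removal, and a weighted virial inequality that controls its growth under hopping.

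Section II defines the model and states the theorem, and Sec. III proves the lower bound. Sections IV–VI introduce the spin curve, the functional and the virial, which are combined in Sec. VII. Section VIII compares the result with earlier predictions and Sec. IX concludes. Three appendices contain the remaining derivations.

## II. The model

We take an open chain of $L$ sites, set $\hbar=1$, and consider

$$
\dot\rho=-i[H,\rho]+\gamma\sum_x\Big(d_x\rho\, d_x^\dagger-\tfrac12\{\delta_x,\rho\}\Big),\qquad H=-tJ+U\sum_x\delta_x . \tag{1}
$$

Here $d_x=c_{x\uparrow}c_{x\downarrow}$, $\delta_x=d_x^\dagger d_x$ and $J=\sum_xJ_x$, with $J_x=\sum_\alpha c^\dagger_{x+1,\alpha}c_{x\alpha}+\mathrm{H.c.}$ The parameters $t>0$, $\gamma>0$ and $U\in\mathbb R$ are arbitrary. With $\xi=U-i\gamma/2$, a Hermitian observable evolves as

$$
\frac{d}{d\tau}\langle O\rangle=-it\langle[J,O]\rangle+2\,\mathrm{Re}\sum_x i\xi^*\langle d_x^\dagger[d_x,O]\rangle . \tag{2}
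$$

The density $n_L=\langle N\rangle/L$ and the doublon density $D=L^{-1}\sum_x\langle\delta_x\rangle$ therefore satisfy

$$
\dot n_L=-2\gamma D,\qquad \int_0^\infty D\,d\tau\le1/\gamma . \tag{3}
$$

Let $m_x=c_x^\dagger\vec\sigma c_x$ be twice the spin on site $x$. We call an initial state *unpolarised* if every site has a definite occupation and $\langle|\sum_{x\in I}m_x|^2\rangle\le K N_I$ for every interval $I$, where $N_I$ is its particle number. The Néel state and the infinite-temperature spin state, both with one particle per site, qualify with $K=3$. So does the band insulator.

**Theorem.** *There is an absolute constant $b_0>0$ with the following property. Let $b=b_0\gamma/|\xi|$. For every unpolarised initial state, every $L$ and every $\tau\ge1$,*

$$
n_L(\tau)\le C\min(\tau,L)^{-b}. \tag{4}
$$

*For the Néel and infinite-temperature spin states, also $n_L(\tau)\ge c\min(\tau,L)^{-1/2}$. For these two states $n(\tau)=\lim_{L\to\infty}n_L(\tau)$ exists, and*

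$$
c\,\tau^{-1/2}\le n(\tau)\le C\,\tau^{-b}. \tag{5}
$$

Throughout, $c$ and $C$ are positive constants depending only on $t,U,\gamma,K$, while $c_*$ and $C_*$ are absolute. Their values may change from line to line.

We need some notation for pairs. Let $\Psi_{xy}$ be the column vector in $\mathbb C^2\otimes\mathbb C^2$ with components $c_{y\alpha'}c_{x\alpha}$, and let $\sigma_1,\sigma_2$ act on the two factors. Its singlet amplitude $P_{xy}$ is symmetric in $x,y$, and its triplet part is antisymmetric. The operator $Q_{xy}=P_{xy}^\dagger P_{xy}$ equals $2\delta_x$ for $x=y$, and $(n_xn_y-m_x\cdot m_y)/4$ otherwise.

We write $a_x$ for the triplet part of $\Psi_{x+1,x}$, and $e_x=a_x+a_{x-1}$ for that of $\Psi_{x+1,x}-\Psi_{x-1,x}$. The singlet weight up to distance $\ell$ is

$$
q_\ell=\frac1{L\ell}\sum_{|x-y|\le\ell}\langle Q_{xy}\rangle .
$$

**Lemma 1.** *For any initial state and $1\le\ell^2\le T\le L$, the time averages over $[0,T]$ obey*

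$$
\bar q_\ell\le C\big(\ell/\sqrt T+1/\ell\big)^{1/5},\qquad \bar q_1\le CT^{-1/40}. \tag{6}
$$

The proof is in App. A.

## III. Spin conservation and the lower bound

Let $\Sigma$ be the first Cartesian component of $\sum_xm_x$. Its distribution is conserved, and $N\ge|\Sigma|$. In both initial states $\Sigma$ is a sum of independent random signs. On a chain or ring of $L'$ sites, $\langle\Sigma^2\rangle=L'$ and $\langle\Sigma^4\rangle\le3L'^2$, so Hölder's inequality gives

$$
\langle N\rangle/L'\ge(3L')^{-1/2}\quad\text{at all times.} \tag{7}
$$

We transfer this to long chains by a Lieb–Robinson argument [16]. Let $O_r(\tau)$ be the Heisenberg evolution of $n_x$ on the interval $[x-r,x+r]$, with $O_{-1}=0$. The two bonds leaving this interval commute with $O_{r-1}$, and $\|J_y\|=2$. The evolution $O$ on any larger chain or ring thus satisfies, by Duhamel's formula and induction on $r$,

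$$
\|O-O_r\|(\tau)\le8t\int_0^\tau\|O_r-O_{r-1}\|\,d\tau'\le\frac{2(8t\tau)^{r+1}}{(r+1)!}.
$$

This proves that $n(\tau)$ exists.

Now take $r+1=\lceil8e^2t\tau\rceil+3$. At distance at least $r$ from the ends, $\langle n_x\rangle$ differs by at most $4e^{-(r+1)}$ from its value on a ring of $2r+2$ sites. On that ring $\langle n_x\rangle$ is uniform, so Eq. (7) yields $\langle n_x\rangle\ge\frac12[6(r+1)]^{-1/2}$. This gives $n_L\ge c\tau^{-1/2}$ for $L\ge4r$, and Eq. (7) gives the same for $L<4r$. Since also $n_L\ge(3L)^{-1/2}$, the lower bound follows.

## IV. The spin curve and its balance equations

### A. Observables

We define observables through a generalised measurement; nothing is actually measured during the evolution. On each site one first reads $n_x$. If $n_x=1$, one then obtains one of the six vectors $s$ of length 3 along the coordinate axes, with measurement operator $(1+s\cdot m_x/3)/6$. The mean of $s$ is the operator $m_x$.

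For a function $F$ of the outcomes, $\hat F$ is the sum of $F$ times the product of these operators. The map $F\mapsto\hat F$ is positive and unital. If $F$ does not involve certain sites, $\hat F$ commutes with the fermion operators there. An inequality between even operators on those sites, with coefficients depending on the other outcomes, is then preserved by the map.

Reading from left to right, we write nothing for an empty site, the letter $s$ for a singly occupied site, and two zero letters for a doublon. This gives a *word* $s_1,\dots,s_N$, which we pad with zeros on both sides. The *cut* $k$ lies between letters $k$ and $k+1$, and the points

$$
h_k=\sum_{i\le k}s_i
$$

form the spin curve. A particle hopping from a singly occupied site to an empty one does not change the curve. A loss deletes two repeated points.

### B. Slow fields

Fix integers $\lambda\ge2$ and $R\ge\lambda^9$, and set

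$$
\epsilon=1/R,\qquad\mu=1/\lambda,\qquad M=\lambda^{13}R,\qquad T=\lambda^{22}R^2 .
$$

We assume $L\ge T$. The symbol $A$ stands for any constant of the form $C\lambda^{C_*}$; it never depends on $R$. We also put $\omega_j=e^{-|j|/(C_*M)}$, so that $\sum_j\omega_j\le A/\epsilon$, and $u_{kl}=\epsilon(h_l-h_k)$.

A shift-covariant family $F_k$ of functions of the word, defined for all $|s_i|\le3$, is a *slow field* if:

- **(S1)** $|F_k|\le A$, $\;|\partial F_k/\partial s_i|\le A\epsilon\,\omega_{i-k}$ and $|\partial^2F_k/\partial s_i\partial s_j|\le A\epsilon^2\omega_{i-k}$.
- **(S2)** $|\partial F_k/\partial h_i|\le A\epsilon^2\omega_{i-k}$ for $i\ne k$, where $\partial/\partial h_i=\partial/\partial s_i-\partial/\partial s_{i+1}$.
- **(S3)** Inserting a zero letter at cut $j$ changes the field at any cut $k$, followed through the insertion, by at most $A\epsilon\,\omega_{j-k}$. For $k=j$ this holds at both new cuts.

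Appendix B checks that all fields used below are slow.

We write $\hat F(x)$ for the operator associated with the field at the cut between sites $x$ and $x+1$. We write $F^\circ(x)$ for the same operator computed with the sites $x-1,x,x+1$ regarded as empty. The two differ by $O(A\epsilon)$ in norm.

### C. Balance equations

The errors are measured by

$$
\mathcal R=AL\big(\epsilon^2+\epsilon\sqrt{q_1}+\sqrt{Dq_1}\big)+A .
$$

**Lemma 2.** *(a) Let $\Phi$ be a real function of the word, with second derivatives $O(A\epsilon)$, such that $g_k=\partial\Phi/\partial h_k$ is $\epsilon$ times a slow field. Then*

$$
-it\langle[J,\hat\Phi]\rangle=2t\,\mathrm{Re}\sum_x i\big\langle\Psi_{xx}^\dagger\,(g^\circ(x)\cdot\sigma_1)\,e_x\big\rangle+O(\epsilon\mathcal R). \tag{8}
$$

*(b) Let $\mathcal Y_k=B_k+Y_k\cdot\sigma$, with $B,Y$ real slow fields, and suppose that*

$$
\mathcal Y_k-\mathcal Y_{k-1}=\epsilon\,[X_k+\sigma\cdot(Z_k+W_ks_k)]+O(A\epsilon^2) \tag{9}
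$$

*with real slow fields $X$ (scalar), $Z$ (vector) and $W$ (matrix). Put $\mathsf T=X+\sigma_1\cdot Z+\sigma_1\cdot W\sigma_2$ and $\mathcal C=i\sum_x c_{x+1}^\dagger\hat{\mathcal Y}(x)c_x+\mathrm{H.c.}$ Then*

$$
\frac{d\langle\mathcal C\rangle}{d\tau}=t\epsilon\sum_x\langle e_x^\dagger\mathsf T^\circ(x)e_x\rangle+2\,\mathrm{Re}\sum_x\xi^*\big\langle\Psi_{xx}^\dagger\,(Y^\circ(x)\cdot\sigma_1)\,e_x\big\rangle+O(\mathcal R). \tag{10}
$$

The proof is in App. C. Equation (8) says that the curve moves only through collisions, measured by $e_x$, that create doublons. Equation (10) is a momentum balance, and will bound the collision rate in terms of the loss rate.

## V. Dissipative shortening of the spin curve

Write $|u|_a=\sqrt{a^2+|u|^2}$. Let $\kappa_j\propto e^{-\epsilon|j|}$ and $\kappa'_j\propto e^{-|j|/M}$ be probability distributions on $\mathbb Z$. We define

$$
p_k=\sum_l\kappa_{l-k}|u_{kl}|_\mu,\qquad V_k=\frac1M\sum_{i=k}^{k+M-1}p_i .
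$$

Both lie in $[\mu,4]$. They are of order one where the curve is straight on the scale $R$, and of order $\mu$ where it resembles a random walk.

Let $V_0=1/64$. Fix a smooth nonincreasing function $\chi$, equal to 1 on $[0,V_0/2]$ and to 0 beyond $V_0$. For $0<\eta\le1/2$, define $f$ by $f(0)=0$ and $f'(V)=\eta V^{\eta-1}\chi(V)$. It is concave, and

$$
\min(V,V_0/2)^\eta\le f(V)\le V^\eta,\qquad Vf'(V)\le\eta f(V).
$$

Our functional is

$$
\Phi=Nf(\mu)+\sum_{k\in\mathbb Z}[f(V_k)-f(\mu)] . \tag{11}
$$

It gives weight of order 1 to a letter in a ferromagnetic region and of order $\lambda^{-\eta}$ to a letter in a disordered one.

To compare regions with different degrees of order we use the weights

$$
\beta_k=\frac{\chi(p_k/4)}{p_k},\quad E_l=\sum_k\kappa'_{l-k}\beta_k^2,\quad G_l=(1+E_l)^{-\eta/2},\quad\Lambda_l=\sum_k\varrho_{l-k}G_k\beta_k^2 .
$$

Here $\varrho_j$ is the probability distribution proportional to $(\kappa_j+\kappa'_j)e^{|j|/2M}$; its normalising factor is between $c_*$ and $C_*$. From $E_l\le e^{|l-k|/M}E_k$ and $\beta\le\lambda$ we get

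$$
G_k\le e^{|l-k|/2M}G_l,\qquad E_lG_l\le C_*\Lambda_l,\qquad G_l\ge1/\lambda . \tag{12}
$$

Suppose that $MV$ is the sum of $M-1$ or $M$ consecutive $p_i$, all within distance $M$ of $j$. Then

$$
f(V)\ge c_*G_j,\qquad f'(V)\le C_*\eta\,G_j\sqrt{E_j}. \tag{13}
$$

Indeed, for $V>V_0$ both statements are immediate. For $V\le V_0$, at least $M/4$ of these $p_i$ are at most $2V$, and for them $\beta_i=1/p_i$. Hence $E_j\ge c_*V^{-2}$, which gives both.

**Lemma 3.** *(a) Inserting a zero letter at cut $j$ increases $\Phi$ by at least $c_*G_j-C_*\lambda^{-12}$.*

*(b) The gradient $g_l=\partial\Phi/\partial h_l$ satisfies $|g_l|^2/G_l\le C_*\eta^2\epsilon^2\Lambda_l+2\epsilon^2\lambda^{-23}$.*

*Proof.* Let $\Omega_i=M^{-1}\sum_{k=i-M+1}^if'(V_k)$. Since $0\le f'(V_k)\le\lambda$, we have $\Omega_i\ge0$ and $|\Omega_{i+1}-\Omega_i|\le\lambda/M$.

(a) Let $p'$ belong to the new word. Let $\tilde p$ be the old sequence $p$ with a zero entry inserted at position $j+1$, and put $\Delta=p'-\tilde p$. We compare first $p'$ with $\tilde p$, and then $\tilde p$ with $p$.

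The insertion repeats the point $h_j$ and multiplies the weight of every pair straddling it by $z=e^{-\epsilon}$. With $r,r'\ge0$,

$$
\frac{1}{2\kappa_0}\sum_k\Delta_k=\frac\mu2+\sum_rz^{r+1}\big(|u_{j-r,j}|_\mu+|u_{j,j+1+r}|_\mu\big)-(1-z)\sum_{r,r'}z^{r+r'+1}|u_{j-r,j+1+r'}|_\mu .
$$

This is nonnegative by the triangle inequality. Moreover $|\Delta_{j+1}|\le4$, and $|\Delta_k|\le C_*\epsilon e^{-\epsilon|k-j|/2}$ for other $k$. By concavity, with $\Omega'$ computed from the new word,

$$
\sum_k[f(V'_k)-f(\tilde V_k)]\ge\sum_i\Omega'_i\Delta_i\ge\Omega'_j\sum_i\Delta_i-C_*\frac{\lambda R}M\ge-C_*\lambda^{-12}.
$$

The windows of $\tilde p$ that avoid the inserted entry are windows of $p$. The other $M$ windows, with $j+2-M\le k\le j+1$, replace the $M-1$ old windows with $j+2-M\le k\le j$. Let $k_0$ minimise $\tilde V_k$ among them. For these old windows write

$$
V_k=\tilde V_k+p_{k+M-1}/M\quad(k<k_0),\qquad V_k=\tilde V_{k+1}+p_k/M\quad(k\ge k_0).
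$$

The increments add up to exactly $\tilde V_{k_0}$, and the window $k_0$ is left unpaired. By concavity, passing from $p$ to $\tilde p$ increases $\Phi$ by at least

$$
f(\tilde V_{k_0})-\tilde V_{k_0}f'(\tilde V_{k_0})\ge\tfrac12f(\tilde V_{k_0})\ge c_*G_j .
$$

(b) Differentiation gives

$$
g_l=\epsilon\sum_k\kappa_{l-k}(\Omega_k+\Omega_l)\frac{u_{kl}}{|u_{kl}|_\mu}, \tag{14}
$$

so that $|g_l|\le2\epsilon\Omega_l+\epsilon\lambda^{-12}$. Equations (12) and (13) complete the proof. ∎

We now introduce the weighted numbers of doublons and of collisions,

$$
\mathcal D=\sum_x\langle G^\circ(x)\delta_x\rangle,\qquad\mathcal K=\sum_x\langle\Lambda^\circ(x)e_x^\dagger e_x\rangle .
$$

Since $\hat\Phi$ commutes with all occupations, the last term of Eq. (2) is $-\gamma\sum_x\langle\delta_x(\hat\Phi|_{n_x=2}-\hat\Phi|_{n_x=0})\rangle$. Lemma 3(a) bounds it from above.

For the hopping term we use Eq. (8) and the Cauchy–Schwarz inequality with weight $\gamma G$, at fixed outcomes outside the three sites. We absorb the resulting doublon term into half of the loss term, and apply Lemma 3(b) to the rest. This gives

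$$
\frac{d\langle\hat\Phi\rangle}{d\tau}\le-c_*\gamma\mathcal D+C_*\frac{\eta^2t^2\epsilon^2}{\gamma}\mathcal K+CL\big(\lambda^{-12}D+\epsilon^2\lambda^{-23}\big)+\epsilon\mathcal R . \tag{15}
$$

The loss term is of order one as $\eta\to0$, whereas the hopping term is of order $\eta^2$.

## VI. The virial inequality

**Lemma 4.** *There are slow fields $B,Y$ obeying Eq. (9) such that $|Y_l|^2\le C_*G_l\Lambda_l$, and $\mathsf T_l\ge\Lambda_l/16$ as a quadratic form on the triplet subspace.*

*Proof.* Take

$$
Y_l=\sum_k\kappa_{l-k}G_k\beta_k\frac{u_{kl}}{|u_{kl}|_{p_k}} .
$$

The bound on $|Y_l|^2$ follows from the Cauchy–Schwarz inequality and Eq. (12).

Taylor expansion gives Eq. (9) for the vector part. The field $Z$ comes from the variation of the kernel $\kappa$, and satisfies $|Z_l|\le\sum_k\kappa_{l-k}G_k\beta_k$. The matrix is

$$
W_l=\sum_k\kappa_{l-k}G_k\beta_k\,\frac{(p_k^2+|u_{kl}|^2)\mathbb 1-u_{kl}u_{kl}^{T}}{|u_{kl}|_{p_k}^3}.
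$$

On triplets $\sigma_1\cdot\sigma_2=1$, and always $(u\cdot\sigma_1)(u\cdot\sigma_2)\le|u|^2$. Therefore, on triplets,

$$
\sigma_1\cdot Z_l+\sigma_1\cdot W_l\sigma_2\ge\sum_kw_{kl},\qquad w_{kl}=\kappa_{l-k}G_k\beta_k\Big(\frac{p_k^2}{|u_{kl}|_{p_k}^3}-1\Big).
$$

The $\kappa$-average of $|u_{kl}|_{p_k}$ over $l$ is at most $2p_k$, and $\beta_k\ne0$ requires $p_k\le1/16$. Jensen's inequality then gives

$$
\bar w_k=\sum_lw_{kl}\ge G_k\beta_k\Big(\frac1{8p_k}-1\Big)\ge\frac{G_k\beta_k^2}{16}.
$$

The scalar field $B$ turns this bound on a sum into a bound at each cut. Put $r_{kl}=\varrho_{l-k}\bar w_k-w_{kl}$, so that $\sum_lr_{kl}=0$, and define

$$
B_l=\epsilon\sum_{l'\le l<k}r_{kl'}-\epsilon\sum_{k\le l<l'}r_{kl'} . \tag{16}
$$

Then $B_l-B_{l-1}=\epsilon X_l$ with $X_l=\sum_kr_{kl}$. Hence $\mathsf T_l\ge\sum_k\varrho_{l-k}\bar w_k\ge\Lambda_l/16$. ∎

With these fields, the first term of Eq. (10) is at least $t\epsilon\mathcal K/16$. The second has modulus at most $t\epsilon\mathcal K/32+C_*|\xi|^2\mathcal D/(t\epsilon)$. We conclude that

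$$
t^2\epsilon^2\mathcal K\le C_*|\xi|^2\mathcal D+32\,t\epsilon\frac{d\langle\mathcal C\rangle}{d\tau}+\epsilon\mathcal R . \tag{17}
$$

## VII. The upper bound

**Propagation in time.** Insert Eq. (17) into Eq. (15), and choose $\eta=\eta_0\gamma/|\xi|$ with $\eta_0\le1/4$ a small absolute constant. The total coefficient of $\mathcal D$ is then negative, and we drop that term.

We integrate up to any $\tau\le T$, using Eqs. (3) and (6), $\epsilon^2T=\lambda^{22}$, $T\le L$ and $\|\mathcal C\|\le AL$. In particular,

$$
\frac1L\int_0^T\epsilon\mathcal R\,d\tau\le A\Big(\epsilon+\epsilon^2T\sqrt{\bar q_1}+\epsilon\sqrt{T\bar q_1}\Big)\le AR^{-1/40}.
$$

It follows that

$$
\langle\hat\Phi\rangle_\tau\le\langle\hat\Phi\rangle_0+L\big(C/\lambda+AR^{-1/40}\big). \tag{18}
$$

**Initial value.** In an unpolarised state, the mean of $|h_l-h_k|^2$ is at most $(K+6)|l-k|$. The mean of $p_k$ is thus at most $\mu+C\sqrt\epsilon\le C\mu$. The terms of Eq. (11) with $k\notin[1,N]$ contribute at most $AR$. By Jensen's inequality,

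$$
\langle\hat\Phi\rangle_0\le CL\lambda^{-\eta}+AR . \tag{19}
$$

**From $\Phi$ to the density.** We have $f(V)\ge c_*V$ on $[0,4]$, and $|u_{k,k+r}|\le6$ for $r<2R$. Therefore

$$
\Phi\ge\frac{c_*}R\sum_{r=R}^{2R-1}\;\sum_{k=M}^{N-2R}|u_{k,k+r}|^2,\qquad|u_{k,k+r}|^2=\epsilon^2\Big[r^2-\sum_{k<i,j\le k+r}(1-s_i\cdot s_j)\Big].
$$

Fix the occupations, and let $x_i$ be the site of letter $i$. For $x_i=x_j$ the operator associated with $1-s_i\cdot s_j$ is at most 1. For $x_i\ne x_j$ it lies between 0 and 4, and its sum over the letters of two sites $x,y$ is $4Q_{xy}$.

Each pair $(i,j)$ occurs for at most $r$ values of $k$. Also $\sum_{|i-j|\le r}|x_i-x_j|\le2r^2L$, so at most $2r^2L/\ell$ of these pairs are more than $\ell$ sites apart. Hence

$$
\langle N\rangle\le C_*\Big[\langle\hat\Phi\rangle+M+\frac LR+\frac{L\ell}Rq_\ell+\frac{LR}\ell\Big]. \tag{20}
$$

Take $\ell=\lambda R$, for which Lemma 1 gives $\bar q_\ell\le C\lambda^{-2}$. Average Eq. (20) over $[0,T]$ and use Eqs. (18) and (19). Since $n_L$ is nonincreasing,

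$$
n_L(T)\le C\lambda^{-\eta}+C\lambda^{C_*}R^{-1/40}.
$$

Finally set $R=\lambda^\nu$, where $\nu\ge9$ is an absolute integer large enough that the last term is at most $C/\lambda$. Given $\tau$ and $L$, choose the largest integer $\lambda$ with $T=\lambda^{2\nu+22}\le\min(\tau,L)$. This proves Eq. (4) with $b_0=\eta_0/(2\nu+22)$. If no such $\lambda\ge2$ exists, Eq. (4) holds by enlarging $C$. ∎

## VIII. Comparison with earlier predictions

The theorem establishes, for the two initial states of Ref. [4], the depletion and the algebraic character of the decay predicted there. It also shows that the $\tau^{-1}$ law of Ref. [5], obtained in the limit of weak losses, cannot persist at any fixed $\gamma>0$ for these states.

Rate equations are usually written in terms of a pair correlation, which here is $g_2=D/n_L^2$. Equation (3) gives $d(1/n_L)/d\tau=2\gamma g_2$. For large $\tau$ and $L\ge\tau$, we obtain

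$$
c\,\tau^{b-1}\le\frac1\tau\int_0^\tau g_2\,d\tau'\le C\,\tau^{-1/2}.
$$

A constant $g_2$ is thus excluded in an extended gas. So is an exponentially decaying one, such as the form used to describe finite samples in Ref. [3].

The result also bears on the metrological motivation of Ref. [1]. From the Néel state, $\rho(\tau)$ remains in a single eigenspace of the total $S^z$, within which $S^x=\Sigma/2$ has no matrix elements. The quantum Fisher information for rotations about this axis is therefore $4\langle(S^x)^2\rangle=L$ at all times. Per remaining atom it equals $1/n_L$, which in the thermodynamic limit grows at least as $\tau^b$ and at most as $\tau^{1/2}$.

## IX. Conclusions

We have shown that an unpolarised Hubbard chain with two-body losses empties at an algebraic rate, for all finite couplings and with bounds uniform in the system size. The mechanism is that ferromagnetic order can spread only at the cost of a comparable weighted loss of particles.

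The two exponents in Eq. (5) do not match. The constant $b_0$ is small and has not been optimised, and the dependence of $b$ on $U/\gamma$ may be an artefact of the proof. In particular, we neither confirm nor exclude $1/3$ and $1/4$ as asymptotic exponents. The prefactors are not claimed to be uniform in the strict limit $|\xi|/t\to\infty$. Finding the true exponent, and extending the upper bound to magnetised gases, remain open problems.

## Appendix A: Decay of singlet correlations

We prove Lemma 1. Regard $P=(P_{xy})$ as an operator-valued symmetric function on $\mathbb Z^2$, vanishing outside the chain. Define

$$
(S\varphi)(x,y)=\varphi(x-1,y)+\varphi(x,y+1).
$$

The operator $S$ raises $r=x-y$ by one and commutes with $S^\dagger$. Put $\mathsf h=S+S^\dagger$ and $v=i(S-S^\dagger)$; the latter is the relative velocity. Inside the chain, $[J,P]=-\mathsf hP$.

**Virial estimate.** Let $a(r)$ be the uniform probability distribution on $|r|\le2\ell$, and let $1_0$ project on $r=0$. Let $\psi(r)$ be even, with second difference $\psi''=a-1_0$. Then $\mathcal A=-iP^\dagger[\mathsf h,\psi]P$ satisfies $\|\mathcal A\|\le CL\ell$ and $\|[d_x,\mathcal A]\|\le C\ell$. Equation (2) gives

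$$
\frac{d\langle\mathcal A\rangle}{d\tau}=-t\langle P^\dagger[\mathsf h,[\mathsf h,\psi]]P\rangle+O\big(L\ell\sqrt D+\ell\big),
$$

where $O(\ell)$ accounts for the ends of the chain. Direct computation gives

$$
-[\mathsf h,[\mathsf h,\psi]]=2SS^\dagger\psi''-S\psi''S-S^\dagger\psi''S^\dagger .
$$

The part containing $a$ equals $vav-SS^\dagger a''$. Here $a''=O(1/\ell)$ is supported on four values of $r$, so the second term contributes $O(L/\ell)$.

On symmetric functions $1_0S\varphi=1_0S^\dagger\varphi$. The part containing $1_0$ is therefore at least $-8\cdot1_0$, and contributes at least $-16LD$. Averaging in time and using Eq. (3),

$$
L^{-1}\,\overline{\langle P^\dagger vavP\rangle}\le C\zeta,\qquad\zeta=\ell/\sqrt T+1/\ell . \tag{A1}
$$

**Slow pairs.** The Pauli principle limits the number of pairs with small relative velocity. Let $I$ be an interval of $2\ell$ sites. The one-body velocity restricted to $I$ has eigenvalues $2\cos[\pi k/(2\ell+1)]$. At most $C\ell(\ell\sqrt\theta+1)$ pairs of them differ by less than $\theta$.

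In this eigenbasis every component of $P$ has norm at most $\sqrt2$. The restricted relative velocity differs from $v$ only at the ends of $I$. Parseval's identity therefore gives

$$
\sum_{x,y\in I}\langle Q_{xy}\rangle\le C\ell(\ell\sqrt\theta+1)+\theta^{-2}\Big[\sum_{x,y\in I}\big\langle(vP)_{xy}^\dagger(vP)_{xy}\big\rangle+C\ell\Big].
$$

Sum over all $I$ that meet the chain. A pair with $|x-y|\le\ell$ lies in at least $\ell$ of them, and any pair lies in at most $2\ell$. With Eq. (A1),

$$
\bar q_\ell\le C\big(\sqrt\theta+1/\ell+\theta^{-2}\zeta\big).
$$

The choice $\theta=\zeta^{2/5}$ proves the first bound in Eq. (6).

**Nearest neighbours.** For $y\ne x,x+1$,

$$
n_yQ_{x,x+1}\le2(Q_{xy}+Q_{x+1,y}).
$$

For three singly occupied sites this holds because the three singlet projectors sum to $3/2$ at total spin $1/2$, and vanish at total spin $3/2$. With an empty or doubly occupied site it follows directly from the formula for $Q$.

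Sum over $x+1<y\le x+\ell$, and fix $m\ge1$. Bonds followed by at least $m$ particles in this range contribute at most $C\ell q_\ell/m$ to $q_1$. In each block of $\ell$ sites, at most $m+2$ occupied sites are followed by fewer. Thus

$$
q_1\le2D+C(\ell q_\ell/m+m/\ell).
$$

Taking $\ell=\lfloor T^{1/4}\rfloor$ and $m=\max(1,\ell T^{-1/40})$ gives the second bound. ∎

## Appendix B: Verification of slowness

Slowness is preserved by two operations. The first is taking a function of slow fields whose value and first two derivatives are at most $A$ on the relevant range. This follows from the chain rule. The second is averaging over $m=1$ or $2$ auxiliary cuts:

$$
F_l=\epsilon^m\sum_{k_1,\dots,k_m}\mathsf k(k_1-l,\dots)\,\psi\big(u_{lk_1},\dots;F'_l,F'_{k_1},\dots\big).
$$

Here $F'$ is a collection of slow fields, and $\psi$ and its first two derivatives are bounded by $A(1+\sum_a|u_{lk_a}|)$. The kernel is bounded by $A\prod_a\omega_{k_a-l}$. It is an exponential with rates $O(\epsilon)$ in each of a bounded number of regions, delimited by fixed differences between cuts.

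*(S1).* A derivative $\partial/\partial s_i$ acting on $u_{lk}$ gives $\pm\epsilon$ if letter $i$ lies between the two cuts, and zero otherwise. Acting on $F'_k$, it gives $O(A\epsilon\,\omega_{i-k})$. In both cases the decay of the kernel supplies the factor $\omega_{i-l}$, after enlarging the constant in $\omega$. A second derivative gives a further factor $A\epsilon$.

*(S2).* Let $i\ne l$. The terms with some $k_a=i$ have total weight $O(A\epsilon\,\omega_{i-l})$, and their derivative with respect to $h_i$ is $O(A\epsilon)$. In all other terms the $u$'s do not depend on $h_i$, and (S2) applies to $F'$.

*(S3).* An insertion at $j$ leaves the heights of the old cuts unchanged and adds terms of total weight $O(A\epsilon\,\omega_{j-l})$. It changes the kernel only for sets of cuts that straddle $j$. The relative change is $O(\epsilon)$, except on the boundaries of the regions, which again have weight $O(A\epsilon\,\omega_{j-l})$. Finally, (S3) applies to $F'$.

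The fields $p,V,\Omega,g/\epsilon,\beta,E,G,\Lambda,Y,Z,W,\bar w$ and $X$ are built, in this order, by these operations with $m=1$ and by finite sums. The derivative bounds hold because $p,V\ge1/\lambda$. The field $B$ of Eq. (16) has $m=2$; there $l$ lies between $k$ and $l'$, so the kernel decays in both distances from $l$.

Summing (S1) for $f(V_k)$ over $k$ shows that the second derivatives of $\Phi$ are $O(A\epsilon)$. Lemma 2(a) therefore applies to it.

## Appendix C: Derivation of the balance equations

We use repeatedly that $|\langle O_1^\dagger OO_2\rangle|\le\|O\|\langle O_1^\dagger O_1\rangle^{1/2}\langle O_2^\dagger O_2\rangle^{1/2}$. In a sum over sites, an outermost doublon projector thus yields a factor $\sqrt D$, and an outermost short-range singlet amplitude yields $\sqrt{q_1}$. Note that $2D\le q_1$.

### 1. Proof of Eq. (8)

Fix the outcomes outside the bond $(x,x+1)$, and consider each value of $n_x+n_{x+1}$.

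For the values 0, 1 and 4, $J_x$ commutes with $\hat\Phi$. For the value 3, the two possible words differ by moving a letter across two zeros. The commutator is then $O(A\epsilon)$ with a doublon on both sides, and contributes $O(A\epsilon LD)$ in total.

For the value 2, let $\Phi(s,s')$ denote the dependence on the two letters. Both doublon configurations have the value $\Phi(0,0)$. Since $g/\epsilon$ is slow,

$$
\Phi(s,s')-\Phi(s',s)=g^\circ\cdot(s-s')+O(A\epsilon^2).
$$

The symmetric part of $\Phi(s,s')$ gives an operator commuting with spin exchange. On the singlet its value is $\Phi(0,0)+O(A\epsilon)$, because its linear Taylor term is proportional to $m_x+m_{x+1}$.

On two singly occupied sites, $J_x$ acts as

$$
J^+=\Psi_{xx}^\dagger\Psi_{x+1,x}+\Psi_{x+1,x+1}^\dagger\Psi_{x,x+1},
$$

which annihilates triplets. Hence

$$
[J^+,\hat\Phi]=\tfrac12J^+g^\circ\cdot(m_x-m_{x+1})+O(A\epsilon)J^++O(A\epsilon^2),
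$$

with a doublon on the left of every term. The last two terms contribute $O(A\epsilon L\sqrt{Dq_1}+A\epsilon^2L\sqrt D)$.

Since $\sigma_1+\sigma_2$ annihilates the singlet, the first term equals

$$
-(\Psi_{xx}^\dagger+\Psi_{x+1,x+1}^\dagger)(g^\circ\cdot\sigma_1)a_x .
$$

Lifting the restriction to singly occupied sites adds terms with doublons on both sides, of total size $O(A\epsilon LD)$. Replacing $g^\circ(x)$ by $g^\circ(x+1)$ in the part containing $\Psi^\dagger_{x+1,x+1}$ costs $O(A\epsilon^2L\sqrt D)$. Summing over $x$, multiplying by $-it$ and adding the Hermitian conjugate gives Eq. (8).

### 2. Proof of Eq. (10): hopping

Write $\mathcal C=i(\mathcal S-\mathcal S^\dagger)$ with $\mathcal S=\sum_xc_{x+1}^\dagger\hat{\mathcal Y}(x)c_x$. Then $-it[J,\mathcal C]=t[J,\mathcal S]+\mathrm{H.c.}$ With $\Delta_x=\hat{\mathcal Y}(x)-\hat{\mathcal Y}(x-1)$, and up to boundary terms $O(A)$,

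$$
[J,\mathcal S]=\sum_x\big(c_x^\dagger\Delta_xc_x-c_{x+1}^\dagger\Delta_xc_{x-1}\big)+\sum_{x,y}c_{x+1}^\dagger[J_y,\hat{\mathcal Y}(x)]c_x . \tag{C1}
$$

Equation (9) gives $\Delta_x=\epsilon\,c_x^\dagger\mathsf T^\circ(x)c_x+O(A\epsilon^2)$, where the fermion operators are contracted with the second spin factor. This holds for each of the three occupations of site $x$.

*Terms with $y\ne x$.* Fix $n_y+n_{y+1}$ and expand $\mathcal Y$ to first order in the letters of these two sites. By (S1) and (S2), the result depends only on the sum of the letters, up to $O(A\epsilon^2\omega_\nu)$. Here $\nu$ counts the particles between the two bonds. The corresponding operator is a function of $n_y+n_{y+1}$ and $m_y+m_{y+1}$, and commutes with $J_y$. Thus

$$
[J_y,\hat{\mathcal Y}(x)]=O(A\epsilon^2\omega_\nu).
$$

This commutator vanishes between states with no doublon on $y,y+1$, since a hop between such states does not change the word.

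The terms $y=x\pm1$ contribute $O(A\epsilon^2L)$. In the others, the doublon projector commutes with $c_x$ and $c^\dagger_{x+1}$ and can be moved to the outside. We then apply the Cauchy–Schwarz inequality to the sum over $x$, using $\sum_x\omega_\nu(n_x+n_{x+1})\le A/\epsilon$ at fixed $y$. The total is $O(A\epsilon L\sqrt D)$.

*Terms with $y=x$.* Write $\hat{\mathcal Y}(x)=\hat{\mathcal Y}(x-1)+\Delta_x$. The commutator of $J_x$ with the first term is $O(A\epsilon^2)$, as just shown. The second gives $\epsilon(c_{x+1}^\dagger\mathsf T^\circ c_x-c_x^\dagger\mathsf T^\circ c_{x+1})+O(A\epsilon^2)$.

Up to $O(\mathcal R)$ in expectation, Eq. (C1) is therefore

$$
\epsilon\sum_x\Big[\Psi_{xx}^\dagger\mathsf T^\circ\Psi_{xx}+\Psi_{x+1,x+1}^\dagger\mathsf T^\circ\Psi_{xx}-\Psi_{x+1,x}^\dagger\mathsf T^\circ(\Psi_{x-1,x}+\Psi_{x,x+1})\Big].
$$

Discarding all singlet amplitudes costs $O(A\epsilon L\sqrt{q_1})$ and leaves $\epsilon\sum_xa_x^\dagger\mathsf T^\circ(x)(a_{x-1}+a_x)$. We add the Hermitian conjugate and shift $x$ by one in half of the diagonal terms, at a cost $O(A\epsilon^2L)$. The result is $\epsilon\sum_xe_x^\dagger\mathsf T^\circ(x)e_x$, which gives the first term of Eq. (10).

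### 3. Proof of Eq. (10): interaction and losses

It remains to evaluate $\sum_y\langle d_y^\dagger[d_y,\mathcal C]\rangle$.

By (S3), $[d_y,\hat{\mathcal Y}(x)]=O(A\epsilon\,\omega_\nu)\,d_y$, where $\nu$ now counts the particles between site $y$ and the bond $(x,x+1)$. These terms vanish when $y$ belongs to that bond, because $d_yc_y=0$ and $d_y^\dagger c_y^\dagger=0$. Otherwise they have a doublon on both sides. Summing over $x$ as above, they contribute $O(ALD)$.

In the remaining terms $d_y$ is commuted with a creation operator on site $y$. We use $d_y^\dagger[d_y,c_{y\alpha}^\dagger]=c_{y\alpha}^\dagger n_y$, and replace $\hat{\mathcal Y}(y-1)$ and $\hat{\mathcal Y}(y)$ by $\mathcal Y^\circ(y)$ at a cost $O(A\epsilon L\sqrt D)$. This gives

$$
-i\sum_y\big\langle\Psi_{yy}^\dagger\big(B^\circ+Y^\circ\cdot\sigma_1\big)(\Psi_{y+1,y}-\Psi_{y-1,y})\big\rangle .
$$

The singlet part of the last bracket contributes $O(AL\sqrt{Dq_1})$. Its triplet part is $e_y$, for which the $B^\circ$ term vanishes because $\Psi_{yy}$ is a singlet. Substitution in Eq. (2) gives the second term of Eq. (10). ∎
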